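\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,array,booktabs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\btG}{\tilde{\mathbf{G}}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathsf{E}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\sgn}{sgn}

\title[Characters with a Prescribed Unipotent Support]
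{On Characters with a Prescribed Unipotent Support and Maximal Denominator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Taylor attaches to each rational unipotent class of a simple
algebraic group in good characteristic an irreducible character whose
unipotent support is that class and whose generic denominator counts the
rational components of a centraliser. We give a short proof. A divisibility
argument reduces the theorem to a lower bound. For the classical groups this
bound comes from one explicit splitting of a symbol, and for the groups of type
$\E_6$ and $\E_7$ we treat the centre without tables of induced characters or
of the Springer correspondence.
\end{abstract}

\maketitle

In what follows $\bG$ is a simple algebraic group over
$\overline{\mathbb{F}}_p$, the prime $p$ is good for $\bG$, and $F$ is the
Frobenius endomorphism of an $\mathbb{F}_q$-structure on $\bG$. Nothing else is
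assumed about $p$, $q$ or the isogeny type. Bold letters stand for algebraic
groups and roman letters for their groups of rational points, so $G=\bG^F$.

\section{Introduction}

Every $\chi\in\Irr(G)$ has a \emph{unipotent support} $\cO_\chi$, which is an
$F$-stable unipotent class of $\bG$, see \cite{Lus92,GM00}. It also has a
\emph{generic denominator} $n_\chi$, the least positive integer clearing the
denominators of its degree polynomial. These invariants are related through
the component group $A_{\bG}(u)=C_{\bG}(u)/C_{\bG}(u)^\circ$ of
$u\in\cO_\chi$. For groups with a connected centre one has the following
result, stated in \cite[\S13.4]{Lus84a} and proved in \cite{Hez04,Lus09}.

\begin{thm}[H\'ezard, Lusztig]\label{thm:HL}
Let $\bG\hookrightarrow\btG$ be a regular embedding. Each $F$-stable unipotent
class $\cO$ is the unipotent support of some $\tilde\chi\in\Irr(\tilde G)$ with
$n_{\tilde\chi}=|A_{\btG}(u)|$, where $u\in\cO$.
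\end{thm}

Taylor extended this to $\bG$ itself in \cite[Theorem 3.1]{Tay13}, which is
Theorem \ref{thm:main} below. His proof has two parts. The first finds suitable
class representatives by studying the action of $F$ on component groups. The
second is a case by case verification which occupies the separate article
\cite{Tay14} and builds in turn on \cite{Hez04,Lus09}. We know of no other
proof.

Our aim is to replace both parts by a short argument. As in \cite{Tay13}, we
construct characters through the Jordan decomposition. However, we first
observe that $n_\chi$ always divides the desired value. So a lower bound
suffices, and we may factor out the part of $Z(\bG)$ lying in
$C_{\bG}(u)^\circ$. The same divisibility produces the class representatives,
removes the need for explicit labellings in half-spin groups, and identifies
most of the unipotent supports in types $\E_6$ and $\E_7$. We use no result of
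\cite{Tay13,Tay14}, nor the result on centres in
\cite[Theorem 1.5(b3)]{Lus09}. Theorem \ref{thm:HL}, which \cite{Tay13} also
takes as known, is used only in exceptional types and for ${}^3\D_4$, and only
for classes where the centre contributes nothing.

Several ingredients are borrowed. The idea of writing the symbol of a class as
$x+x'$, or as $2x'+\nu$ for spin groups, is Lusztig's
\cite[2.6--2.11]{Lus09}. Lemma \ref{lem:split} gives one closed formula that
serves for all the cases we need. Our semisimple elements are quasi-isolated
in the sense of \cite{Bon05}, as are those of \cite{Tay14}, and the polynomial
models of Weyl group representations are Macdonald's \cite{Mac72}. We do not
consider the supplementary properties of families which \cite{Tay14} proves for
applications to Kawanaka's conjecture, as they are not part of the theorem.

Section \ref{sec:comp} contains the divisibility argument. In Section
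\ref{sec:main} we state the theorem and reduce it to Proposition
\ref{prop:pairs}, which is proved in Sections \ref{sec:classical} and
\ref{sec:exceptional}.

\section{Component Groups}\label{sec:comp}

Fix a regular embedding $\bG\hookrightarrow\btG$. We identify the unipotent
classes of $\bG$ with those of $\btG$ and of the groups centrally isogenous to
$\bG$. Let $\cO$ be an $F$-stable unipotent class and $u\in\cO^F$. There is an
$F$-equivariant exact sequence
\begin{equation}\label{eq:exact}
1\longrightarrow Z_{\bG}(u)\longrightarrow A_{\bG}(u)\longrightarrow
A_{\btG}(u)\longrightarrow 1,
\end{equation}
where $Z_{\bG}(u)=Z(\bG)/Z_0$ and $Z_0=Z(\bG)\cap C_{\bG}(u)^\circ$. The group
$A_{\btG}(u)$ is the component group in the adjoint quotient. As $Z_0$ depends
only on $\cO$, so does the integer
\[
N(\cO):=|Z_{\bG}(u)^F|\,|A_{\btG}(u)|.
\]
By \eqref{eq:exact}, $|A_{\bG}(u)^F|$ divides $N(\cO)$, and $N(\cO)$ divides
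$|A_{\bG}(u)|$. Following \cite{Tay13}, we call $u$ \emph{well chosen} if
$|A_{\bG}(u)^F|=N(\cO)$.

\begin{lem}\label{lem:divides}
If $\chi\in\Irr(G)$ has unipotent support $\cO$ then $n_\chi$ divides $N(\cO)$.
If $n_\chi=N(\cO)$ then $\cO^F$ contains a well-chosen element.
\end{lem}

\begin{proof}
Let $u_1,\dots,u_k$ represent the $G$-classes in $\cO^F$ and put
$d(\cO)=\frac12(\dim C_{\bG}(u)-\operatorname{rank}\bG)$. The average value
formula \cite[Theorem 3.7]{GM00}, which holds for an arbitrary centre, says
that
\[
\sum_{i=1}^k\frac{\chi(u_i)}{|A_{\bG}(u_i)^F|}=\pm\frac{q^{d(\cO)}}{n_\chi}.
\]
Let $m$ be the least common multiple of the denominators on the left, a divisor
of $N(\cO)$. Then $mq^{d(\cO)}/n_\chi$ is an algebraic integer. In good
characteristic $n_\chi$ is prime to $p$, see (J) below, so $n_\chi$ divides $m$.

Now suppose $n_\chi=N(\cO)$, so that $m=N(\cO)$. The groups $A_{\bG}(u_i)^F$ are
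the fixed point groups in $A=A_{\bG}(u)$ of the twists of $F$ by inner
automorphisms. If $A$ is abelian they coincide, and if $A$ is a $2$-group the
largest has order $m$. The only other possibilities for $A$ are $\fS_3$,
$\fS_4$, $\fS_5$ and $\fS_3\times\mathbb{Z}_2$, see \cite[\S13.1]{Car93} and
\cite[Table 9]{Miz80}. For these it suffices to show that $F$ is inner, for then
some twist is trivial. The first three groups have no outer automorphisms. In
the last case $m=12$, so some twist centralises a Sylow $2$-subgroup. It then
acts trivially on $A/[A,A]$, and such an automorphism of $A$ is inner.
\end{proof}

\section{The Main Result}\label{sec:main}

Let $\bG^\star$ be dual to $\bG$ and let $\pi:\bH\to\bG^\star$ be its simply
connected cover, with kernel $K$. We write $F$ for the Frobenius endomorphisms
of these groups too. The groups $K$ and $Z(\bG)$ are in $F$-equivariant duality,
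so $|K|=|Z(\bG)|$ and $|K^F|=|Z(\bG)^F|$. For a semisimple element $s\in H$ let
$W(s)$ be the Weyl group of $C_{\bH}(s)$, viewed as a reflection subgroup of the
Weyl group $W$ of $\bG$. Since $C_{\bH}(s)$ is connected, taking commutators
with $s$ gives an $F$-equivariant isomorphism
\begin{equation}\label{eq:As}
A(s):=A_{\bG^\star}(\pi(s))\cong\{z\in K\mid zs\text{ is $\bH$-conjugate to }s\}.
\end{equation}

For a special character $E$ of a Weyl group, write $q^{b_E}/f_E$ for the lowest
term of its generic degree. The \emph{Springer character} of a unipotent class
is the character of $W$ attached to its trivial local system, normalised so that
the regular class gives the trivial character. Truncated induction is denoted
by $j$. We need two standard facts from the classification of $\Irr(G)$.

\begin{itemize}
\item[(U)] The unipotent characters of a connected reductive group are those of
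its adjoint quotient. They fall into families, indexed by the $F$-stable special
characters $E$ of the Weyl group and compatible with direct products. The family
of $E$ contains a character $\psi$ with $n_\psi=f_E$, and has no other member if
$f_E=1$. If the group is simple and $f_E>1$, then each member is fixed by every
algebraic automorphism commuting with $F$. See \cite[Chapter 4]{Lus84a} and
\cite[Theorem 2.5]{Mal08}.

\item[(J)] If $\tilde\chi\in\Irr(\tilde G)$ has $k$ constituents on restriction
to $G$, then each constituent $\chi$ has $\cO_\chi=\cO_{\tilde\chi}$ and
$n_\chi=kn_{\tilde\chi}$. Suppose that $\tilde\chi$ has Jordan decomposition
$(\tilde t,\psi)$, where $\tilde t$ lies over $t\in G^\star$ and $\psi$ is a
unipotent character of $(C_{\bG^\star}(t)^\circ)^F$ in the family of $E$. Then
$n_{\tilde\chi}=n_\psi$, the number $k$ is the order of the stabiliser of $\psi$
in $A_{\bG^\star}(t)^F$, and $\cO_{\tilde\chi}$ has Springer character $j(E)$.
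Only bad primes and divisors of $|Z(\bG)|$ occur as prime factors of $n_\chi$.
See \cite[4.23, \S13.4]{Lus84a}, \cite[Proposition 5.1]{Lus88} and
\cite[\S3]{GM00}.
\end{itemize}

For a special character $E$ of $W(s)$, let $\cO(s,E)$ be the class with Springer
character $j_{W(s)}^W(E)$. It satisfies $d(\cO(s,E))=b_E$.

\begin{definition}
A pair $(s,E)$, with $s\in H$ semisimple and $E\in\Irr(W(s))$ special, is
\emph{admissible for $\bG$} if
\begin{itemize}
\item[(i)] $|A(s)|=|Z(\bG)|$,
\item[(ii)] $E$ is fixed by $F$ and by $A(s)$,
\item[(iii)] $F$ stabilises each simple factor of $C_{\bH}(s)$ for which the
corresponding factor $E_i$ of $E$ has $f_{E_i}>1$.
\end{itemize}
\end{definition}

\begin{lem}\label{lem:character}
Let $\bG'$ be the quotient of $\bG$ by an $F$-stable central subgroup and let
$(s,E)$ be admissible for $\bG'$. Then some $\chi\in\Irr(G)$ has unipotent
support $\cO(s,E)$ and $n_\chi$ divisible by $f_E|Z(\bG')^F|$.
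\end{lem}

\begin{proof}
Let $A'(s)$ be the group \eqref{eq:As} for $\bG'$. The isogenies
$\bH\to\bG'^\star\to\bG^\star$ embed it in $A(s)$, and by (i) we have
$|A'(s)^F|=|Z(\bG')^F|$. By (J) it is enough to find a character $\psi$ in the
family of $E$ which is fixed by $A'(s)^F$ and has $n_\psi=f_E$. On the factors
with $f_{E_i}=1$ there is only one choice. The other factors are $F$-stable and
are permuted by $A'(s)^F$. Choose a member of the family with denominator
$f_{E_i}$ on one factor in each orbit, and transport it to the rest of the
orbit. By (U) and (ii) this is well defined and gives the required $\psi$.
\end{proof}

\begin{thm}[Taylor]\label{thm:main}
Every $F$-stable unipotent class $\cO$ of $\bG$ has a well-chosen representative
$u$, and there is a character $\chi\in\Irr(G)$ with $\cO_\chi=\cO$ and
\[
n_\chi=|A_{\bG}(u)^F|=|Z_{\bG}(u)^F|\,|A_{\btG}(u)|.
\]
\end{thm}

We deduce this from the next proposition. Let us call $\bG$ \emph{classical} if
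it has type $\A$, $\B$, $\C$ or $\D$ and $G$ is not of type ${}^3\D_4$.

\begin{prop}\label{prop:pairs}
Let $\cO$ be an $F$-stable unipotent class such that $Z(\bG)$ embeds in
$A_{\bG}(u)$. Assume that $\bG$ is classical or that $Z(\bG)^F\neq1$. Then there
is an admissible pair $(s,E)$ for $\bG$ with $\cO(s,E)=\cO$ and
$f_E=|A_{\btG}(u)|$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:divides} we need only a character with unipotent support $\cO$
whose denominator is a multiple of $N(\cO)$. The group $\bG'=\bG/Z_0$ has
$A_{\bG'}(u)=A_{\bG}(u)$, and its centre $Z_{\bG}(u)$ embeds in this group. If
$\bG$ is classical or $Z_{\bG}(u)^F\neq1$, apply Proposition \ref{prop:pairs} to
$\bG'$ and then Lemma \ref{lem:character}. Otherwise $N(\cO)=|A_{\btG}(u)|$, and
by (J) we may take any constituent of the restriction of the character in
Theorem \ref{thm:HL}.
\end{proof}

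From now on $\bG$, $\cO$ and $u$ are as in Proposition \ref{prop:pairs}.

\section{The Classical Groups}\label{sec:classical}

Let $\lambda=(\lambda_1\geqslant\lambda_2\geqslant\cdots)$ be the Jordan type of
$\cO$, continued by infinitely many zeros. Sequences are added term by term.

\subsection{Truncated induction}\label{ssec:j}
The character $E_\nu$ of $\fS_c$ labelled by a partition $\nu$ first occurs in
the polynomial ring in the module generated by $Q_\nu$. Here $Q_\nu$ is a product
of Vandermonde determinants $\det(t_i^{k-1})$ in disjoint variables, one for each
column of $\nu$. Now let $W_n$ be the Weyl group of type $\B_n$, and write a
bipartition $(\alpha,\beta)$ of $n$ as the sequence
$\mu=(\alpha_1,\beta_1,\alpha_2,\beta_2,\dots)$. The corresponding character
$[\mu]$ first occurs in the module generated by $P_\mu$, which has a factor
$\det(t_i^{2k-2})$ for each column of $\alpha$ and a factor $\det(t_i^{2k-1})$
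for each column of $\beta$. If $\alpha_i\geqslant\beta_i$ for all $i$, this
module also contains the first occurrences of the constituents of $[\mu]$ on the
subgroup $W_n'$ of type $\D_n$. There is just one such constituent unless
$\alpha=\beta$. For all this see \cite[\S11.4]{Car93}.

Adding partitions amounts to pooling their columns. So, in disjoint variables,
$Q_\nu Q_{\nu'}=Q_{\nu+\nu'}$ and $P_\mu P_{\mu'}=P_{\mu+\mu'}$. Moreover, Laplace
expansion along the even exponents writes $Q_\nu$ as a signed sum of translates
of $P_\nu$. Hence, as in \cite[3.1, 4.5]{Lus09},
\begin{equation}\label{eq:add}
j(E_\nu\boxtimes E_{\nu'})=E_{\nu+\nu'},\qquad
j_{W_a\times W_b\times\fS_c}^{W_n}([\mu]\boxtimes[\mu']\boxtimes E_\nu)
=[\mu+\mu'+\nu].
\end{equation}
The same polynomials show that the second rule persists when $W_b$, or all of
$W_a$, $W_b$ and $W_n$, are replaced by their subgroups of type $\D$. In that
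case the bipartitions concerned must satisfy $\alpha_i\geqslant\beta_i$, and
their characters are replaced by constituents of their restrictions.

\subsection{Type $\A$}
Here $\bH=\SL_n$ and $A_{\btG}(u)=1$. The order of $A_{\bG}(u)$ divides each
$\lambda_i$, hence so does $e=|Z(\bG)|$, which is prime to $p$. Consider the
semisimple class of $\bH$ with characteristic polynomial $(t^e+(-1)^e)^{n/e}$.
Its eigenvalues are permuted by $\xi\mapsto\xi^{\pm q}$ and by the $e$th roots of
unity. So it contains a rational element $s$, and $s$ satisfies (i). The
character $E=E_{\lambda/e}\boxtimes\dots\boxtimes E_{\lambda/e}$ of
$W(s)=(\fS_{n/e})^e$ satisfies (ii) and (iii) and has $f_E=1$. By \eqref{eq:add}
we have $j(E)=E_\lambda$, the Springer character of $\cO$.

\subsection{Symbols}
For the rest of this section $\bG$ has type $\B_n$, $\C_n$ or $\D_n$, so $p$ is
odd. Call a part of $\lambda$ \emph{free} if it is odd in types $\B$ and $\D$, or
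even in type $\C$. Let $r$ be the number of distinct non-zero free parts. Put
$\delta=1$ if one of them has odd multiplicity and $\delta=0$ otherwise. By
\cite[\S13.1]{Car93},
\begin{equation}\label{eq:A}
|A_{\btG}(u)|=2^{r-1},\quad 2^{r-\delta},\quad 2^{\max(0,\,r-1-\delta)}
\qquad\text{in types }\B,\ \C,\ \D\text{ respectively.}
\end{equation}
The centre of $\Sp_{2n}$ or $\SO_{2n}$ embeds in the component group if and only
if $\delta=1$. The kernel of $\Spin\to\SO$ does so if and only if no odd part is
repeated \cite[\S14.3]{Lus84b}.

Put $\rho^{\B}=(0,-1,-1,-2,-2,\dots)$ and $\rho^{\D}=(0,0,-1,-1,\dots)$. The
\emph{gaps} of a sequence $x$ are the numbers $x_i-x_{i+1}$ for $i\geqslant1$. A
\emph{special symbol} of type $X\in\{\B,\D\}$ is a sequence of integers $x$ which
eventually agrees with $\rho^X$, whose gaps are non-negative, and which has no
two consecutive zero gaps. Then $\mu=x-\rho^X$ is a bipartition $(\alpha,\beta)$,
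whose size $a$ is the \emph{rank} of $x$. Let $\sigma(x)$ be the number of
\emph{singles} of $x$, that is, of entries occurring only once. By
\cite[4.5, 4.6]{Lus84a}, $x$ gives a special character $E_x$ as follows.
\begin{itemize}
\item In type $\B$, $E_x=[\mu]$ and $f_{E_x}=2^{(\sigma(x)-1)/2}$.
\item In type $\D$ we have $\alpha_i\geqslant\beta_i$, and $E_x$ is a constituent
of $[\mu]$ on $W_a'$. If $\sigma(x)>0$ then $\alpha\neq\beta$ and
$f_{E_x}=2^{(\sigma(x)-2)/2}$. If $\sigma(x)=0$ then $\alpha=\beta$, the rank is
even, and $f_{E_x}=1$ for either constituent.
\end{itemize}

Next we recall the Springer character of $\cO$, see \cite[\S13.3]{Car93} or
\cite[\S3]{Sho07}, where the symbols are written in increasing order. In types
$\B$, $\C$, $\D$ respectively, set
\[
(\kappa,X,X')=(1,\B,\B),\quad(2,\B,\D),\quad(3,\D,\D).
\]
Divide the positions $1,2,\dots$ into consecutive \emph{blocks} of two kinds. A
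\emph{run} consists of all positions of one free part. The other positions form
\emph{pairs} $\{i,i+1\}$ with $\lambda_i=\lambda_{i+1}$. Define
\[
y_i=\frac{\lambda_i+\kappa}{2}-i\quad\text{in a run},\qquad
y_i=y_{i+1}=\frac{\lambda_i+\kappa-1}{2}-i\quad\text{in a pair}.
\]
Then the Springer character of $\cO$ is $[y-\rho^X-\rho^{X'}]$, restricted to
$W_n'$ in type $\D$. When $r=0$ in type $\D$, the two constituents belong to the
two classes of Jordan type $\lambda$. The gaps $g_i$ of $y$ are $0$ inside a
pair, $1$ inside a run, and at least $2$ between blocks. There are $r$ finite
runs, and in type $\C$ there is also the infinite run of zero parts.

\begin{lem}\label{lem:split}
There are special symbols $x$ and $x'$, of types $X$ and $X'$, such that $y=x+x'$
and the following hold.
\begin{itemize}
\item[(a)] $\sigma(x)+\sigma(x')$ is $2r$ in types $\B$ and $\D$, and $2r+1$ in
type $\C$.
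\item[(b)] If $\delta=1$ then $\sigma(x)>0$ and $\sigma(x')>0$. If $\delta=0$
then $\sigma(x')=0$.
\item[(c)] In types $\B$ and $\D$, if no odd part is repeated then
$\sigma(x')=r$ and $y-2x'$ is a partition.
\end{itemize}
\end{lem}

\begin{proof}
Let $x'$ be the sequence which eventually agrees with $\rho^{X'}$ and has gaps
\[
x'_i-x'_{i+1}=\begin{cases}
0&\text{if $g_i=0$, or if $g_i=1$ and $i$ is odd},\\
1&\text{otherwise},
\end{cases}
\]
and put $x=y-x'$. This makes sense because $y$ eventually agrees with
$\rho^X+\rho^{X'}$, where the rule returns the gaps of $\rho^{X'}$. The gaps of
$x$ and $x'$ are both zero inside a pair and both positive between blocks. Inside
a run they are $1$ and $0$ for odd $i$, and $0$ and $1$ for even $i$. So $x$ and
$x'$ are special symbols, and singles occur only at the ends of runs.

More precisely, the first position of a run gives a single of $x$ if it is odd
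and of $x'$ if it is even. The last position gives a single of $x$ if it is even
and of $x'$ if it is odd. (A run of length one thus gives a single of each.) This
proves (a). A run of odd length contributes to both symbols. If all finite runs
have even length, then every run starts at an odd position and every finite run
ends at an even one. This proves (b). In case (c) each run has length one, so
$\sigma(x')=r$ and no $g_i$ equals $1$. The sequence $y-2x'$ then has
non-negative gaps and is eventually zero.
\end{proof}

\subsection{The semisimple elements}
Let $V$ be the natural module over $\mathbb{F}_q$ for the type of $\bH$. Thus
$\bH=\Sp(V)$ if $\bG$ has type $\B$, and $\bH=\Spin(V)$ otherwise. In the second
case a rational element of $\SO(V)$ lifts to $H$ if its spinor norm is trivial,
and we use the same letter for a lift. The spinor norm of $-1$ on a
non-degenerate subspace of even dimension is the determinant of the form on that
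subspace. For a non-zero proper subspace of given dimension, this determinant can
be prescribed freely modulo squares.

We shall take an orthogonal decomposition $V=V_+\oplus V_-\oplus V_0$ over
$\mathbb{F}_q$ and an isometry $s$ with $s=\pm1$ on $V_\pm$ and $s^2=-1$ on
$V_0$. Then $W(s)$ is the product of the Weyl groups belonging to $V_+$ and $V_-$
with $\fS_c$, where $2c=\dim V_0$. Condition (iii) holds automatically, because
$F$ preserves the three summands and $f=1$ on factors of type $\A$. Elements of
$A(s)$ come from isometries taking $s$ to $\pm s$. So, apart from a possible
exchange of $V_+$ and $V_-$, both $F$ and $A(s)$ fix all characters of the factors
$\fS_c$ and $W_a$, and all characters of a factor $W'_a$ that extend to $W_a$.

If $\bG$ is a spin or half-spin group then no odd part is repeated, because
$Z(\bG)$ embeds in $A_{\bG}(u)$. The following three cases therefore cover
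everything. Let $x$ and $x'$ be as in Lemma \ref{lem:split}, with ranks $a$ and
$b$.

\medskip\noindent
\emph{Case 1: $\bG$ is a quotient of a symplectic or special orthogonal group,
and $r>0$ in type $\D$.} Take $V_0=0$, $\dim V_-=2b$ and
$E=E_x\boxtimes E_{x'}$. If $V$ is orthogonal then $V_+\neq0$, since $\dim V$ is
odd or $\sigma(x)>0$. So we may give $V_-$ square determinant, and $s$ lifts to
$H$. We have $\cO(s,E)=\cO$ by \eqref{eq:add}. Parts (a) and (b) of the lemma show
that $f_E$ is the number in \eqref{eq:A}.

If $Z(\bG)\neq1$ then $\bG$ is $\Sp_{2n}$ or $\SO_{2n}$, and $\delta=1$. Hence
$V_\pm\neq0$, and the centraliser of $s$ in $\bG^\star=\SO(V)$ has two components.
This proves (i). No element of $A(s)$ exchanges $V_+$ and $V_-$ here, so (ii)
needs checking only when $X'=\D$ and $\sigma(x')=0$. Then $\delta=0$, so $A(s)=1$.
Also $b$ is even, so $V_-$ is split and $F$ fixes $E_{x'}$.

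\medskip\noindent
\emph{Case 2: $\bG$ has type $\B$ or $\D$, no odd part is repeated, and $r>0$.}
The partition $\nu=y-2x'$ has size $c=n-2b$. Let $V_0$ be a sum of $c$ standard
symplectic or Euclidean planes, with $s$ acting on each by
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and take
$\dim V_+=\dim V_-=2b$. In type $\D$ we have $b>0$, and we choose the determinant
of $V_-$ so that $s$ has trivial spinor norm. Put
\[
E=E_{x'}\boxtimes E_{x'}\boxtimes E_\nu .
\]
This satisfies (ii), and $\cO(s,E)=\cO$ by \eqref{eq:add}. By part (c) of the
lemma, $f_E$ is $2^{r-1}$ in type $\B$ and $2^{r-2}$ in type $\D$, as in
\eqref{eq:A}.

The elements $s$ and $-s$ have the same eigenvalues, so they are conjugate under
an isometry over $\overline{\mathbb{F}}_p$. In type $\B$ this gives (i). In type
$\D$ the reflections of $V_+$ commute with $s$, so the isometry may be taken in
$\SO(V)$. As $C_{\SO(V)}(s)$ has two components, the centraliser in the adjoint
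group has four. By \eqref{eq:As}, $zs$ is conjugate to $s$ for all $z\in Z(\bH)$,
and (i) follows.

\medskip\noindent
\emph{Case 3: $\bG$ has type $\D$ and $r=0$.} Here $n$ is even and $x'=\rho^{\D}$.
Since the graph automorphism exchanges the two classes of Jordan type $\lambda$,
the space $V$ is split. So we may take $V=V_0$ and $E=E_\nu$ in the construction
of Case 2. The spinor norm is trivial because $s$ has an even number of equal
blocks. By \eqref{eq:add} the class $\cO(s,E)$ has Jordan type $\lambda$.
Conjugating $s$ by a rational reflection if necessary, we get $\cO(s,E)=\cO$. We
have $f_E=1$ and (ii) holds, so only (i) remains, and we may assume
$Z(\bG)\neq1$.

As $-1\in W$, the element $s$ is conjugate in $\SO(V)$ to $s^{-1}=-s$. So in $\bH$
it is conjugate to $zs$ for a central involution $z$. Thus $(s,E)$ is admissible
for the half-spin group $\bG'$ dual to $\bH/\langle z\rangle$, and
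$A_{\bG'}(u)\neq1$ by Lemmas \ref{lem:character} and \ref{lem:divides}. Now the
centre of $\Spin_{2n}$ maps onto the component group of $u$, which has order $2$.
Let $Y$ be the kernel, also of order $2$. The only quotients of $\Spin_{2n}$ in
which $u$ has a non-trivial component group are $\Spin_{2n}$ and $\Spin_{2n}/Y$.
The centre of $\Spin_{2n}$ does not embed in the component group, so
$\bG=\Spin_{2n}/Y=\bG'$. This proves Proposition \ref{prop:pairs} for the
classical groups.

\section{The Groups of Type $\E_6$ and $\E_7$}\label{sec:exceptional}

Triality fixes no non-trivial central element. So in the remaining cases $\bG$ is
simply connected of type $\E_6$ or $\E_7$, and $Z(\bG)=Z(\bG)^F$ has order
$\ell=3$ or $\ell=2$ respectively.

\begin{lem}\label{lem:elements}
There is a semisimple $s\in H$ with $|A(s)|=\ell$ and with $W(s)$ of any one of
the following types: $\D_4$, $4\A_1$ or $3\A_2$ in $\E_6$; and $\E_6$, $\A_7$,
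$\D_4+2\A_1$ or $3\A_2$ in $\E_7$.
\end{lem}

\begin{proof}
The semisimple classes of $\bH$ correspond to the rational points of the closed
fundamental alcove with denominators prime to $p$, see for instance \cite{Bon05}.
The centre acts through symmetries of the extended Dynkin diagram. The diagram of
$W(s)$ is obtained by deleting the vertices of the smallest face containing the
point. A point fixed by the centre therefore deletes a union of orbits. Each
listed type arises from exactly one such union, and this is a single orbit. The
only fixed point of the corresponding face is its barycentre, whose denominators
involve only the primes $2$ and $3$. So there is exactly one $Z(\bH)$-stable class
of each listed type. By uniqueness it is $F$-stable, hence meets $H$.
\end{proof}

A maximal torus of $C_{\bG}(u)$ is the connected centre of a Bala--Carter Levi
subgroup $\bL$ of $u$. So $Z(\bG)$ embeds in $A_{\bG}(u)$ exactly when $Z(\bL)$ is
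disconnected, that is, when $\bL$ contains a Levi subgroup of type $2\A_2$ in
$\E_6$ or $(3\A_1)''$ in $\E_7$. Table \ref{tab} lists these classes, with
$d=d(\cO)$ and $|A_{\btG}(u)|$ taken from \cite[\S13.1]{Car93}.

\begin{table}[ht]
\centering\small
\begin{tabular}{>{$}c<{$}>{$}r<{$}>{$}l<{$}>{$}c<{$}>{$}l<{$}}
\toprule
\bG & d & \text{Classes} & |A_{\btG}(u)|=f_E & \text{Pairs }(W(s),E)\\
\midrule
\E_6 & 0 & \E_6 & 1 & (\D_4,\phi_{1,0})\\
 & 1 & \E_6(a_1) & 1 & (\D_4,\phi_{4,1})\\
 & 3 & \E_6(a_3) & 2 & (\D_4,\phi_{8,3})\\
 & 4 & \A_5 & 1 & (4\A_1,\sgn)\\
 & 9 & 2\A_2+\A_1 & 1 & (3\A_2,\sgn)\\
 & 12 & 2\A_2 & 1 & (\D_4,\sgn)\\
\midrule
\E_7 & 0 & \E_7 & 1 & (\A_7,\phi_{1,0})\\
 & 1 & \E_7(a_1) & 1 & (\A_7,\langle\A_1\rangle)\\
 & 2 & \E_7(a_2) & 1 & (\A_7,\langle2\A_1\rangle)\\
 & 3 & \E_7(a_3) & 2 & (\E_6,\phi_{30,3})\\
 & 4 & \D_6 & 1 & (\A_7,\langle4\A_1\rangle)\\
 & 5 & \E_7(a_4) & 2 & (\D_4+2\A_1,\phi_{8,3}\boxtimes\sgn)\\
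 & 6 & \D_6(a_1),\ \D_5+\A_1 & 1 &
   (\A_7,\langle\A_3\rangle),\ (\A_7,\langle2\A_2\rangle)\\
 & 7 & \E_7(a_5) & 6 & (\E_6,\phi_{80,7})\\
 & 8 & \D_6(a_2) & 1 & (\A_7,\langle\A_3+2\A_1\rangle)\\
 & 9 & \D_5(a_1)+\A_1,\ \A_5+\A_1 & 1 &
   (\A_7,\langle\A_3+\A_2\rangle),\ (3\A_2,\sgn)\\
 & 12 & \D_4+\A_1,\ (\A_5)'' & 1 &
   (\A_7,\langle2\A_3\rangle),\ (\E_6,\langle\D_4\rangle)\\
 & 13 & \A_3+\A_2+\A_1 & 1 & (\A_7,\langle\A_4+\A_2\rangle)\\
 & 15 & \D_4(a_1)+\A_1 & 2 & (\E_6,\phi_{30,15})\\
 & 16 & \A_3+2\A_1 & 1 & (\A_7,\langle\A_5+\A_1\rangle)\\
 & 20 & (\A_3+\A_1)'' & 1 & (\E_6,\phi_{20,20})\\
 & 21 & \A_2+3\A_1 & 1 & (\A_7,\langle\A_6\rangle)\\
 & 28 & 4\A_1 & 1 & (\A_7,\sgn)\\
 & 36 & (3\A_1)'' & 1 & (\E_6,\sgn)\\
\bottomrule
\end{tabular}
\medskip
\caption{The classes for which $Z(\bG)$ embeds in $A_{\bG}(u)$.}\label{tab}
\end{table}

Each row also lists as many pairs $(s,E)$ as classes, with $s$ from Lemma
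\ref{lem:elements}. Here $\phi_{m,b}$ is the special character of degree $m$ with
$b_E=b$. For a parabolic subsystem $\Psi$ of $W(s)$, the special character
$\langle\Psi\rangle$ is obtained by truncated induction from the sign character of
$\Psi$, so its $b$-value is $|\Psi^+|$. In $W(\E_6)$ we have
$\langle\D_4\rangle=\phi_{24,12}$. In every row $b_E=d$, and $f_E$ is as shown by
\cite[Chapter 4]{Lus84a}.

All these pairs are admissible. Indeed, each $E$ is invariant under all diagram
automorphisms of $W(s)$, and a factor with $f>1$ is the only one of its type. By
Lemmas \ref{lem:character} and \ref{lem:divides}, the class $\cO(s,E)$ has
component group of order divisible by $\ell$. It also has the given value of $d$.

In $\E_6$ only the listed classes have component group of order divisible by $3$,
so $\cO(s,E)$ is the class in the same row. In $\E_7$ we must also consider the
unlisted classes with $|A_{\btG}(u)|$ even. Only four of them have a value of $d$
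occurring in the table:
\[
\E_6(a_1)\ \ (d=4),\qquad \E_6(a_3)\ \ (d=8),\qquad \A_4\ \ (d=13),\qquad
\D_4(a_1)\ \ (d=16).
\]
For a subsystem $\Psi$ of $\E_7$, let $M_\Psi\in\Irr(W)$ be the truncated
induction of its sign character. The four classes above are even. Hence each is a
Richardson class, with Springer character $M_\Psi$ for the parabolic subsystem
$\Psi$ spanned by the nodes of weight $0$ in its weighted Dynkin diagram
\cite{LS79}. These subsystems have types $4\A_1$, $\A_3+2\A_1$, $\D_4+\A_1$ and
$\A_5+\A_1$ respectively. By transitivity of truncated induction, the next lemma
excludes these four classes. It also shows that for $d=6,9,12$ the two pairs in
the row give different classes, and hence give both classes in the row. It
therefore completes the proof of Proposition \ref{prop:pairs} and of Theorem
\ref{thm:main}.

\begin{lem}
In $\E_7$ we have $M_\Psi\neq M_{\Psi'}$ in each of the following cases, where
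$\Psi$ is always a subsystem of $\A_7$.
\begin{itemize}
\item[(a)] $\Psi$ has type $4\A_1$, $\A_3+2\A_1$ or $\A_5+\A_1$, and $\Psi'$ is a
parabolic subsystem of $\E_7$ of the same type.
\item[(b)] $(\Psi,\Psi')$ has type $(2\A_2,\A_3)$, $(2\A_3,\D_4)$ or
$(\A_4+\A_2,\D_4+\A_1)$.
\item[(c)] $(\Psi,\Psi')$ has type $(\A_3+\A_2,3\A_2)$.
\end{itemize}
\end{lem}

\begin{proof}
The character $M_\Psi$ occurs exactly once among the polynomials of degree
$|\Psi^+|$, in the module generated by $\prod_{\gamma\in\Psi^+}\gamma$. For a
$W$-orbit $\Omega$ of vectors put
\[
h_\Omega(\Psi)=\max_{v\in\Omega}|\{\gamma\in\Psi^+\mid(\gamma,v)\neq0\}|.
\]
This is the largest degree of a polynomial of that module along a line with
direction in $\Omega$. So it depends only on $M_\Psi$.

Realise the roots of $\E_7$ in the hyperplane of $\mathbb{R}^8$ with coordinate
sum zero. They are the roots $e_i-e_k$ of $\A_7$ together with the vectors
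$\frac12(\pm1,\dots,\pm1)$ in this hyperplane. Suppose a vector $v$ has inner
product $0$ or $\pm1$ with every root of a component $\A_{m-1}$. Its projection to
that component is then zero or minuscule. So, for some $0\leqslant k<m$, the
component contributes $k(m-k)$ to the count above and $k(m-k)/m$ to $(v,v)$.

For (a) and (b) let $\Omega$ be the set of roots and write $h=h_\Omega$. The
previous remark applies to every root outside the subsystem. A root inside the
subsystem has count $2m-3$ if its component is $\A_{m-1}$, and $9$ if its
component is $\D_4$.

In (a) the numbers $m$ are even and sum to $8$. The count is at most $\sum m^2/4$.
Equality holds exactly when $v$ is outside the subsystem and $k=m/2$ for every
component. For $\Psi$ this is achieved by a root $\frac12(\pm1,\dots,\pm1)$ whose
signs are balanced on each component. Whenever equality holds, the projection of
$v$ has squared length $\sum m/4=2$, so $v$ lies in the span of the subsystem.
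This is impossible for the parabolic subsystem $\Psi'$, whence $h(\Psi')<h(\Psi)$.

For (b) the same counts give
\[
h(2\A_2)\leqslant4<5\leqslant h(\A_3),\qquad
h(2\A_3),\,h(\A_4+\A_2)\leqslant8<9\leqslant h(\D_4),\,h(\D_4+\A_1).
\]

For (c) let $\Omega$ be the orbit of minuscule weights
$\pm(e_i+e_k-\frac14\sum_l e_l)$, $i\neq k$, which have squared length $3/2$.
Taking one index in each component gives $h_\Omega(\A_3+\A_2)\geqslant3+2$. A
non-zero projection to $\A_2$ has squared length $2/3$, so at most two components
of $3\A_2$ contribute. Thus $h_\Omega(3\A_2)\leqslant4$.
\end{proof}

\end{document}
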